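\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dom}{\mathrm{dom}}
\newcommand{\bb}{\mathbb}
\newcommand{\stat}{\mathrm{stat}}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\val}[1]{\| #1 \|}

\title{A note on unbalanced partition relations at a small continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E02, 03E35, 03E17, 03E55}
\keywords{partition relations, continuum, bounding number, Mitchell forcing,
$\Delta$-systems}

\begin{document}
\begin{abstract}
  We prove that it is consistent, relative to a measurable cardinal, that
  $2^{\aleph_0} = \aleph_2$ and $\omega_2 \rightarrow (\omega_2, \theta)^2$ for
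  every countable ordinal $\theta$. In particular, the relation
  $\omega_2 \rightarrow (\omega_2, \omega+2)^2$ does not imply the Continuum
  Hypothesis. In the earlier positive results at the continuum, due to Kunen,
  Todorcevic, and Raghavan-Todorcevic, the continuum is weakly inaccessible.
  Our model also satisfies $\mathfrak{b} = \aleph_2$, the large homogeneous set
  can be taken to be stationary, and $\aleph_2$ can be replaced by the successor
  of any regular uncountable cardinal.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the classical unbalanced partition relation for pairs. For a
cardinal $\nu$ and an ordinal $\theta$, the relation
\[
  \nu \rightarrow (\nu, \theta)^2
\]
says that each coloring $c:[\nu]^2 \rightarrow 2$ has either a $0$-homogeneous
set of size $\nu$ or a $1$-homogeneous set of order type $\theta$. In other
words, a graph on $\nu$ with no independent set of full size must contain a
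clique of order type $\theta$.

Erd\H{o}s and Rado \cite{erdos_rado} proved that
$\nu \rightarrow (\nu, \omega+1)^2$ for all regular uncountable $\nu$, so the
first case in doubt is $\theta = \omega + 2$. Cardinal arithmetic can decide the
matter. For instance, the Continuum Hypothesis ($\mathsf{CH}$) implies
\[
  \omega_2 \rightarrow (\omega_2, \omega_1 + 1)^2.
\]
When $\nu \leq 2^{\aleph_0}$, the counting behind this result breaks down, and
Sierpi\'{n}ski's coloring rules out $\theta = \omega_1$. What remains is the
range $\omega + 2 \leq \theta < \omega_1$. The two most studied cases are those
in which $\nu$ is the continuum or the bounding number $\mathfrak{b}$. When these
cardinals are small, the known results are negative.

\begin{theorem} \label{negative_thm} \leavevmode
  \begin{enumerate}
    \item \emph{(Hajnal \cite{hajnal} under $\mathsf{CH}$; Todorcevic
    \cite{partition_problems})} If $\mathfrak{b} = \aleph_1$, then
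    $\omega_1 \not\rightarrow (\omega_1, \omega+2)^2$.
    \item \emph{(Laver \cite{laver})} If Martin's Axiom holds and
    $2^{\aleph_0} = \aleph_2$, then $\omega_2 \not\rightarrow (\omega_2, \omega+2)^2$.
    \item \emph{(Raghavan-Todorcevic \cite{raghavan_todorcevic})} If $\mathsf{CH}$
    fails and there is an $\aleph_2$-Suslin tree, then
    $\omega_2 \not\rightarrow (\omega_2, \omega+2)^2$.
  \end{enumerate}
\end{theorem}

The positive results come from large cardinals.

\begin{theorem} \label{positive_thm}
  In each of the following cases, $\nu \rightarrow (\nu, \theta)^2$ for all
  $\theta < \omega_1$.
  \begin{enumerate}
    \item \emph{(Kunen; see \cite{fremlin})} $\nu$ is real-valued measurable.
    \item \emph{(Todorcevic \cite{reals})} $\nu = 2^{\aleph_0}$, after adding a
    weakly compact number of Cohen reals.
    \item \emph{(Raghavan-Todorcevic \cite{raghavan_todorcevic})}
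    $\nu = \mathfrak{b}$, in a suitable forcing extension of a model with a large
    cardinal.
  \end{enumerate}
\end{theorem}

In all three cases $\nu$ is weakly inaccessible. These theorems leave open whether
\[
  2^{\aleph_0} \rightarrow (2^{\aleph_0}, \omega + 2)^2 \qquad \text{or} \qquad
  \mathfrak{b} \rightarrow (\mathfrak{b}, \omega+2)^2
\]
can hold when the cardinal in question is $\aleph_2$. To our knowledge, it was not
even known whether the Suslin tree in Theorem \ref{negative_thm}(3) is needed,
that is, whether $\omega_2 \rightarrow (\omega_2, \omega+2)^2$ is simply
equivalent to $\mathsf{CH}$. We settle these problems here.

For regular uncountable $\nu$ and $k < \omega$, write
$\nu \rightarrow (\stat, (\theta)_k)^2$ if each $c:[\nu]^2 \rightarrow k+1$ has
either a stationary $0$-homogeneous set or, for some $1 \leq i \leq k$, an
$i$-homogeneous set of order type $\theta$. Let $\mathrm{add}(\mathcal{N})$ denote
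the additivity of the null ideal.

\begin{theorem} \label{main_thm}
  Suppose that $\kappa$ is measurable and $\lambda < \kappa$ is regular and
  uncountable. There is a forcing extension, preserving all cardinals up to and
  including $\lambda$, in which $\kappa = \lambda^+$ and
  \[
    \lambda^+ \rightarrow (\stat, (\theta)_k)^2
  \]
  for all $\theta < \omega_1$ and $k < \omega$. In addition, we can arrange
  either one of the following:
  \begin{enumerate}
    \item $\mathrm{add}(\mathcal{N}) = \mathfrak{b} = 2^{\aleph_0} = \lambda^+$;
    \item $2^{\aleph_0}$ is at least as large as a prescribed cardinal.
  \end{enumerate}
\end{theorem}

The case $\lambda = \omega_1$ answers the questions above. It also shows that
$\omega_2 \rightarrow (\omega_2, \theta)^2$, for countable $\theta$, places no
bound on the continuum.

Our starting point is Lambie-Hanson's proof \cite[\S 4]{lambie_hanson} that,
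after adding a weakly compact number of Cohen reals, each coloring of pairs of
reals with countably many colors has a highly connected subgraph of full size
using only two colors. There, conditions deciding the colors of pairs are arranged
into a two-dimensional $\Delta$-system, a device going back to \cite{reals}. The
one-dimensional roots are then fed into a second round of deciding, in which the
root obtained at the smaller point of a pair is imposed on the larger point.

We apply this idea, with any finite number of rounds, to the collapsing
coordinates of Mitchell's forcing \cite{mitchell}. The demands that the rounds
make on the smaller point $\alpha$ accumulate, but their demands on the larger
point $\beta$ may be incompatible. We reconcile them by letting a real added at
stage $\beta$ choose which round to obey. A single condition can then join
$\alpha$ to several later points, each in a different way. Mitchell's collapse of a
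measurable cardinal was used earlier by Hru\v{s}\'{a}k, Shelah, and Zhang
\cite{hsz} to bring Lambie-Hanson's relation down to $\aleph_2$. Like them, we play
the chain condition of the part that adds reals against the closure of the term
forcing.

The paper is organized as follows. In Section \ref{amalgamation_sec}, we prove an
amalgamation lemma for the ccc part of our forcing. In Section
\ref{mitchell_sec}, we define the collapse and record its properties. In Section
\ref{positive_sec}, we prove Theorem \ref{main_thm} and observe that it is sharp.
Section \ref{questions_sec} contains two questions.

\subsection*{Notation and conventions}
Elements of $[\kappa]^n$ are identified with increasing tuples. Thus, writing
$(\alpha, \beta, \vec{\gamma})$ implies that $\alpha < \beta < \min(\vec{\gamma})$.
If $a$ is a set of ordinals and $\xi$ is an ordinal, then $a \subseteq \xi$ means
that all elements of $a$ are less than $\xi$. Stronger forcing conditions are
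smaller. If $\bb{B}$ is a complete Boolean algebra, then $\bb{B}^+$ is the set of
its nonzero elements, $b - b'$ is $b \wedge \neg b'$, and $\val{\varphi}$ is the
Boolean value of $\varphi$. We do not distinguish between a condition and its
image in the Boolean completion. $\mathrm{Fn}(\chi, 2)$ is the poset of finite
partial functions from $\chi$ to $2$.

\section{Normal measures and amalgamation} \label{amalgamation_sec}

From now on, $\kappa$ is a measurable cardinal and $U$ is a normal measure on
$\kappa$. A statement about tuples in $[\kappa]^n$ holds for \emph{almost all}
tuples, or \emph{a.e.}, if it holds throughout $[A]^n$ for some $A \in U$. By
Rowbottom's theorem (see \cite[\S 7]{kanamori}), this defines a $\kappa$-complete
ultrafilter on $[\kappa]^n$, which is the $n$-fold Fubini power of $U$. In
particular, a statement holds for almost all $(\vec{\alpha}, \vec{\beta})$ if and
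only if, for almost all $\vec{\alpha}$, it holds for almost all $\vec{\beta}$. We
will often define a function only at almost all tuples. The following two facts
are standard.

\begin{lemma} \label{measure_lemma} \leavevmode
  \begin{enumerate}
    \item Suppose that $m \geq 0$, $n \geq 1$, and
    $f(\vec{\alpha}, \vec{\beta}) \in V_{\min(\vec{\beta})}$ for almost all
    $(\vec{\alpha}, \vec{\beta}) \in [\kappa]^{m+n}$. Then $f$ is a.e.\ equal to a
    function of $\vec{\alpha}$ alone.
    \item Suppose that $\bb{B}$ is a ccc Boolean algebra. There is no sequence
    $\langle f_\xi \mid \xi < \omega_1 \rangle$ of functions from $[\kappa]^n$ to
    $\bb{B}$ such that $f_\xi < f_\eta$ a.e.\ whenever $\xi < \eta$. The same is
    true with $f_\xi > f_\eta$ in place of $f_\xi < f_\eta$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For (1), fix $\vec{\alpha}$. By $\kappa$-completeness, the value of $f$ a.e.\
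  depends only on $\min(\vec{\beta})$. Normality removes this dependence as well,
  since a bijection from $V_\kappa$ to $\kappa$ maps $V_\beta$ onto $\beta$ for
  almost all $\beta$. For (2), $\kappa$-completeness would give one tuple at which
  all of the inequalities hold, and hence a strictly monotone $\omega_1$-sequence
  in $\bb{B}$.
\end{proof}

Fix a finite support iteration
$\langle \bb{P}_\alpha, \dot{\bb{Q}}_\beta \mid \alpha \leq \kappa, ~ \beta < \kappa \rangle$,
whose conditions we take to be finite partial functions, such that, for all
$\alpha < \kappa$,
\begin{itemize}
  \item $\bb{P}_\alpha \in V_\kappa$;
  \item $\dot{\bb{Q}}_\alpha$ is forced to be $\sigma$-linked, say the union of
  the linked sets $\dot{L}_{\alpha, m}$ for $m < \omega$;
  \item there is a $\bb{P}_{\alpha+1}$-name $\dot{x}_\alpha$ for an element of
  ${^\omega}2$ that is not in $V^{\bb{P}_\alpha}$.
\end{itemize}
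The reals $\dot{x}_\alpha$ are then forced to be pairwise distinct. Fix also a
cardinal $\chi$, possibly $0$. Let
$\bb{P} = \bb{P}_\kappa \times \mathrm{Fn}(\chi, 2)$, and let $\bb{B}$ be the
Boolean completion of $\bb{P}$. Then $\bb{B}$ is ccc.

Call $p \in \bb{P}_\kappa$ \emph{determined} if, for each $\xi \in \dom(p)$, there
is $m < \omega$ such that $p \rest \xi \Vdash p(\xi) \in \dot{L}_{\xi, m}$. The
least such $m$ is the \emph{label} of $\xi$ in $p$. An induction on
$\max(\dom(p))$ shows that the determined conditions are dense.

\begin{definition}
  A \emph{$\bb{B}$-family} is a sequence $q = \langle q_\alpha \mid \alpha < \kappa \rangle$
  of elements of $\bb{B}^+$. We write $q' \leq q$ if $q'_\alpha \leq q_\alpha$ for
  almost all $\alpha$.
\end{definition}

The next lemma is a higher-dimensional $\Delta$-system argument of a familiar kind
(cf.\ \cite{reals, lambie_hanson, todorcevic_zhang}).

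\begin{lemma} \label{amalgamation_lemma}
  Suppose that $n < \omega$, $q$ is a $\bb{B}$-family, and
  $d:[\kappa]^{n+1} \rightarrow \bb{B}$ satisfies
  $0 < d(\beta, \vec{\gamma}) \leq q_\beta$ a.e. Then there is a $\bb{B}$-family
  $q' \leq q$ with the following property: if $e:[\kappa]^2 \rightarrow \bb{B}$ and
  $0 < e(\alpha, \beta) \leq q'_\alpha \wedge q'_\beta$ a.e., then
  \[
    e(\alpha, \beta) \wedge d(\alpha, \vec{\gamma}) \wedge d(\beta, \vec{\gamma}) > 0
  \]
  for almost all $(\alpha, \beta, \vec{\gamma}) \in [\kappa]^{n+2}$.
\end{lemma}

\begin{proof}
  If $n = 0$, let $q' = d$. Suppose that $n > 0$, and write $\gamma_1$ for
  $\min(\vec{\gamma})$. Choose a condition
  $(p(\beta, \vec{\gamma}), f(\beta, \vec{\gamma})) \in \bb{P}$ below
  $d(\beta, \vec{\gamma})$ whose first coordinate is determined. The following are
  a.e.\ constant: the sizes of the two domains, the label of the $l^{\mathrm{th}}$
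  element of $\dom(p(\beta, \vec{\gamma}))$ for each $l$, and the value of
  $f(\beta, \vec{\gamma})$ at the $l^{\mathrm{th}}$ element of its domain for each $l$.

  We first check that, for almost all $(\alpha, \beta, \vec{\gamma})$,
  \begin{enumerate}
    \item[(a)] $p(\alpha, \vec{\gamma})$ and $p(\beta, \vec{\gamma})$ give the same
    label to each common coordinate;
    \item[(b)] $f(\alpha, \vec{\gamma})$ and $f(\beta, \vec{\gamma})$ agree at each
    common coordinate.
  \end{enumerate}
  Consider either one of the two domains, and let $\xi_l(\beta, \vec{\gamma})$ be
  its $l^{\mathrm{th}}$ element. It is enough to show that, if
  $\xi_l(\alpha, \vec{\gamma}) = \xi_{l'}(\beta, \vec{\gamma})$ throughout
  $[A]^{n+2}$ for some $A \in U$, then $l = l'$. For
  $(\alpha, \beta, \beta', \vec{\gamma}) \in [A]^{n+3}$, we have
  \[
    \xi_l(\beta, \vec{\gamma}) = \xi_{l'}(\beta', \vec{\gamma}) =
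    \xi_l(\alpha, \vec{\gamma}) = \xi_{l'}(\beta, \vec{\gamma}),
  \]
  so indeed $l = l'$.

  We next extract the roots. Since $\bb{P}_\gamma \subseteq V_\gamma$ for almost
  all $\gamma$, Lemma \ref{measure_lemma}(1) gives conditions $p'_\beta$ with
  $p(\beta, \vec{\gamma}) \rest \gamma_1 = p'_\beta$ a.e. Call a position $l$
  \emph{fixed} if the $l^{\mathrm{th}}$ element of $\dom(f(\beta, \vec{\gamma}))$ is
  a.e.\ equal to a function of $\beta$ alone. The restriction of
  $f(\beta, \vec{\gamma})$ to the fixed positions is a.e.\ equal to some $f'_\beta$.
  If $l$ is not fixed then, for almost all $\beta$ and every ordinal $\xi$, the
  $l^{\mathrm{th}}$ element of $\dom(f(\beta, \vec{\gamma}))$ differs from $\xi$ for
  almost all $\vec{\gamma}$. Let $q'_\beta = (p'_\beta, f'_\beta)$.

  Suppose that $e$ is as in the statement. For almost all $(\alpha, \beta)$, choose
  $(p^*, f^*) \in \bb{P}$ below $e(\alpha, \beta)$. Then
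  $f^* \supseteq f'_\alpha \cup f'_\beta$, and $p^*$ forces $p'_\alpha$ and
  $p'_\beta$ into the generic filter. For almost all $\vec{\gamma}$, we have
  $p^* \in \bb{P}_{\gamma_1}$, and $\dom(f^*)$ contains no coordinate in a non-fixed
  position of $f(\alpha, \vec{\gamma})$ or $f(\beta, \vec{\gamma})$. By (b),
  $f^* \cup f(\alpha, \vec{\gamma}) \cup f(\beta, \vec{\gamma})$ is therefore a
  function.

  Now extend $p^*$ by going in increasing order through the coordinates
  $\xi \geq \gamma_1$ of $p(\alpha, \vec{\gamma})$ and $p(\beta, \vec{\gamma})$. If
  only one of the two conditions is defined at $\xi$, copy its value. If both are,
  then by (a) the condition built so far forces the two values into the same linked
  set, and we take a name for a common extension. The result lies below $p^*$,
  $p(\alpha, \vec{\gamma})$, and $p(\beta, \vec{\gamma})$ in $\bb{B}$. This proves
  the displayed inequality.

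  It remains to see that $q' \leq q$. If not, then $b_\beta = q'_\beta - q_\beta > 0$
  a.e. Since $\bb{B}$ is ccc, $e(\alpha, \beta) = b_\alpha \wedge b_\beta > 0$ a.e.
  But $e(\alpha, \beta) \wedge d(\beta, \vec{\gamma}) = 0$ a.e., contrary to what we
  have just proved.
\end{proof}

\section{Mitchell forcing and mixing} \label{mitchell_sec}

Fix a regular uncountable cardinal $\lambda < \kappa$. We use Mitchell's forcing
\cite{mitchell} over $\bb{P}$, together with Abraham's analysis of it by term
forcing \cite{abraham}.

For $\gamma < \kappa$, consider the $\bb{P}_{\gamma+1}$-names that are forced to be
partial functions from $\lambda$ to $\gamma$ of size less than $\lambda$. Let
$T_\gamma \in V_\kappa$ be a set of such names containing a representative of each
one up to forced equality. Whenever we define such a name, we tacitly pass to its
representative.

\begin{definition}
  Let $\bb{R}$ be the set of functions $r$ such that
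  $\dom(r) \in [\kappa]^{<\lambda}$ and $r(\gamma) \in T_\gamma$ for all
  $\gamma \in \dom(r)$. For $\gamma \notin \dom(r)$, we read $r(\gamma)$ as a name
  for the empty function. Given $r, r' \in \bb{R}$, let
  \[
    \val{r' \leq r} = \bigwedge_{\gamma < \kappa} \val{r'(\gamma) \supseteq r(\gamma)}
    \in \bb{B},
  \]
  and write $r' \leq r$ if $\val{r' \leq r} = 1$. Let $\bb{M}$ be the set
  $\bb{B}^+ \times \bb{R}$, with
  \[
    (b', r') \leq (b, r) \quad \Longleftrightarrow \quad
    b' \leq b \wedge \val{r' \leq r}.
  \]
\end{definition}

Decreasing sequences in $\bb{R}$ of length less than $\lambda$ have lower bounds,
obtained by taking names for unions. If $H$ is $\bb{M}$-generic, then
$G = \{b \mid (b, \emptyset) \in H\}$ is $\bb{B}$-generic, and $(b, r) \in H$ if and
only if $b \in G$ and $(1, r) \in H$.

\begin{definition}
  An \emph{$\bb{R}$-family} is a sequence $t = \langle t_\alpha \mid \alpha < \kappa \rangle$
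  of elements of $\bb{R}$. We write $s \leq t$ if $s_\alpha \leq t_\alpha$ for almost
  all $\alpha$.
\end{definition}

Since $U$ is countably complete, every countable decreasing sequence of
$\bb{R}$-families has a lower bound. For almost all $\alpha$, we have
$r \rest \alpha \in V_\alpha$ for all $r \in \bb{R}$. By Lemma
\ref{measure_lemma}(1), each $\bb{R}$-family $t$ therefore has a \emph{root}
$\mathrm{rt}(t) \in \bb{R}$ such that
\begin{equation} \label{delta_eq}
  t_\alpha \rest \alpha = t_\beta \rest \beta = \mathrm{rt}(t)
  \quad \text{and} \quad \dom(t_\alpha) \subseteq \beta
\end{equation}
for almost all $(\alpha, \beta)$. For such a pair, $t_\alpha \cup t_\beta$ belongs
to $\bb{R}$, and
$\val{u \leq t_\alpha \cup t_\beta} = \val{u \leq t_\alpha} \wedge \val{u \leq t_\beta}$
for all $u \in \bb{R}$. Note also that $s \leq t$ implies
$\mathrm{rt}(s) \leq \mathrm{rt}(t)$.

\begin{lemma} \label{mitchell_lemma} \leavevmode
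  \begin{enumerate}
    \item If $(b, u) \leq (1, r)$, then there is $u' \leq r$ such that
    $(b, u') \leq (b, u)$.
    \item $\bb{M}$ is $\kappa$-cc.
    \item $V^{\bb{M}}$ and $V^{\bb{B}}$ have the same sequences of ordinals of length
    less than $\lambda$. In $V^{\bb{M}}$, all cardinals up to and including $\lambda$
    are preserved, and $\kappa = \lambda^+$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For (1), let $u'(\gamma)$ name $u(\gamma)$ if $u(\gamma) \supseteq r(\gamma)$, and
  $r(\gamma)$ otherwise.

  For (2), given conditions $(b_\alpha, t_\alpha)$ for $\alpha < \kappa$, take
  $A \in U$ such that \eqref{delta_eq} holds on $[A]^2$. As $\bb{B}$ is ccc, there
  is $(\alpha, \beta) \in [A]^2$ with $b_\alpha \wedge b_\beta > 0$. Then
  $(b_\alpha \wedge b_\beta, t_\alpha \cup t_\beta)$ is a common extension.

  By (1), the identity map is a projection from the product order on
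  $\bb{B}^+ \times \bb{R}$ onto $\bb{M}$. Easton's lemma states that a
  ${<}\lambda$-closed poset adds no sequences of ordinals of length less than
  $\lambda$ over a $\lambda$-cc extension. This gives the first assertion of (3),
  and with it the preservation of cardinals up to $\lambda$. By density, each
  coordinate $\gamma \in [\lambda, \kappa)$ adds a map from $\lambda$ onto $\gamma$,
  and $\kappa$ is preserved by (2).
\end{proof}

The collapsing coordinates from $\beta$ onward can consult the real
$\dot{x}_\beta$. We will use this in the following form.

\begin{lemma} \label{mixing_lemma}
  Suppose that $\beta < \kappa$ and $\sigma_0, \ldots, \sigma_n \in {^{<\omega}}2$
  are pairwise incomparable. Suppose also that $r, u_0, \ldots, u_n \in \bb{R}$ and,
  for all $j \leq n$,
  \[
    r \rest \beta \leq u_j \rest \beta \quad \text{and} \quad
    u_j \rest [\beta, \kappa) \leq r \rest [\beta, \kappa).
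  \]
  Then there is $r' \leq r$ such that $r' \rest \beta = r \rest \beta$ and
  $\val{\sigma_j \subseteq \dot{x}_\beta} \leq \val{r' \leq u_j}$ for all $j \leq n$.
\end{lemma}

\begin{proof}
  Let $r' \rest \beta = r \rest \beta$. If $\gamma \geq \beta$ is in the domain of one
  of $r, u_0, \ldots, u_n$, let $r'(\gamma)$ name $u_j(\gamma)$ if
  $\sigma_j \subseteq \dot{x}_\beta$, and $r(\gamma)$ if there is no such $j$. This
  can be done with a $\bb{P}_{\gamma+1}$-name because $\dot{x}_\beta$ is a
  $\bb{P}_{\beta+1}$-name.
\end{proof}

\section{A positive relation at successor cardinals} \label{positive_sec}

We will build cliques of a given countable order type one point at a time, using
the following criterion.

\begin{lemma} \label{clique_lemma}
  Suppose that we are given a graph on a set of ordinals $Y$ and a function
  $\rho:Y \rightarrow \omega_1$ satisfying the following.
  \begin{itemize}
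    \item[$(*)$] If $z \subseteq Y$ is a finite clique, $\varepsilon \in z$, and
    $\eta < \rho(\varepsilon)$, then there is $\xi \in Y$ such that
    $z \cap \varepsilon \subseteq \xi < \varepsilon$, $\rho(\xi) \geq \eta$, and
    $z \cup \{\xi\}$ is a clique.
  \end{itemize}
  If $\rho(\delta) \geq \theta$ for some $\delta \in Y$, then there is a clique of
  order type $\theta + 1$.
\end{lemma}

\begin{proof}
  List the elements of $\theta + 1$ in a sequence of length at most $\omega$,
  beginning with $\theta$. Along this list we define an order-preserving map
  $f:\theta + 1 \rightarrow Y$ whose range is a clique and such that
  $\rho(f(\eta)) \geq \eta$ for all $\eta$. Let $f(\theta) = \delta$. When we reach
  $\eta$, let $z$ be the finite set of values chosen so far, and let $\eta'$ be the
  least ordinal above $\eta$ at which $f$ is already defined. Since
  $\eta < \eta' \leq \rho(f(\eta'))$, we can apply $(*)$ with
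  $\varepsilon = f(\eta')$ and let $f(\eta)$ be the resulting $\xi$.
\end{proof}

\begin{theorem} \label{forcing_thm}
  After forcing with $\bb{M}$, the relation
  \[
    \kappa \rightarrow (\stat, (\theta)_k)^2
  \]
  holds for all $\theta < \omega_1$ and $k < \omega$.
\end{theorem}

\begin{proof}
  Fix $\theta$, $k$, an $\bb{M}$-name $\dot{c}$ for a function from $[\kappa]^2$ to
  $k+1$, and a condition $(b, r) \in \bb{M}$. We will find an extension of $(b, r)$
  forcing that $\dot{c}$ has a homogeneous set of one of the required kinds.

  For $1 \leq i \leq k$, $u \in \bb{R}$, and $\alpha < \beta < \kappa$, let
  \[
    E^i_u(\alpha, \beta) = \bigvee \{b' \in \bb{B}^+ \mid
    (b', u) \Vdash \dot{c}(\alpha, \beta) = i\}.
  \]
  If this is nonzero, then $(E^i_u(\alpha, \beta), u)$ itself forces
  $\dot{c}(\alpha, \beta) = i$. It follows that, for all $u, u' \in \bb{R}$,
  \begin{equation} \label{local_eq}
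    \val{u' \leq u} \wedge E^i_u(\alpha, \beta) \leq E^i_{u'}(\alpha, \beta).
  \end{equation}
  For an $\bb{R}$-family $t$, let
  \[
    \Gamma^i_t(\alpha, \beta) = \bigvee \{E^i_u(\alpha, \beta) \mid
    u \in \bb{R}, ~ u \leq t_\alpha, \text{ and } u \leq t_\beta\}.
  \]
  Thus $E^i_u$ measures where $u$ secures the color $i$, while $\Gamma^i_t$ measures
  where that color can still be obtained below $t$. If $s \leq t$, then
  $\Gamma^i_s \leq \Gamma^i_t$ a.e.

  \begin{claim} \label{stable_claim}
    There is an $\bb{R}$-family $t$, below the constant family with value $r$, such
    that $\Gamma^i_s = \Gamma^i_t$ a.e.\ for all $s \leq t$ and $1 \leq i \leq k$.
  \end{claim}

  \begin{proof}
    If not, then, taking lower bounds at limit stages, we can build a decreasing
    sequence $\langle t^\xi \mid \xi < \omega_1 \rangle$ such that, for each $\xi$,
    there is $i$ with $\Gamma^i_{t^{\xi+1}} < \Gamma^i_{t^\xi}$ a.e. Some $i$ occurs
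    uncountably often, contradicting Lemma \ref{measure_lemma}(2).
  \end{proof}

  Fix such a $t$, and note that $\mathrm{rt}(t) \leq r$. Say that a $\bb{B}$-family
  $q$ \emph{omits} $i$ if
  \[
    \Gamma^i_t(\alpha, \beta) \wedge q_\alpha \wedge q_\beta = 0 \quad \text{a.e.}
  \]
  If $q$ omits $i$, then so does every $q' \leq q$. Among the $\bb{B}$-families with
  $q_\alpha \leq b$ for all $\alpha$, fix a family $q$ omitting as many colors in
  $\{1, \ldots, k\}$ as possible.

  \begin{claim}
    If $q$ omits all of $1, \ldots, k$, then some extension of $(b, r)$ forces that
    there is a stationary $0$-homogeneous set.
  \end{claim}

  \begin{proof}
    Choose $A \in U$ such that \eqref{delta_eq} and the $k$ equations witnessing
    omission hold throughout $[A]^2$. Since $\bb{B}$ is ccc and $U$ is countably
    complete, we may shrink $A$ so that $b^* = \bigvee_{\alpha \in A} q_\alpha$ is
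    unchanged when $A$ is replaced by any subset in $U$. We have
    $(b^*, \mathrm{rt}(t)) \leq (b, r)$. Let $\dot{X}$ name the set of $\alpha \in A$
    for which $(q_\alpha, t_\alpha)$ is in the generic filter.

    Suppose that $(\alpha, \beta) \in [A]^2$, and that $(b', u)$ extends both
    $(q_\alpha, t_\alpha)$ and $(q_\beta, t_\beta)$ and forces
    $\dot{c}(\alpha, \beta) = i$ for some $i \geq 1$. By Lemma
    \ref{mitchell_lemma}(1), we may assume that $u \leq t_\alpha \cup t_\beta$. Then
    $b' \leq \Gamma^i_t(\alpha, \beta) \wedge q_\alpha \wedge q_\beta = 0$, which is
    impossible. So $\dot{X}$ is forced to be $0$-homogeneous.

    Now let $C \in V$ be a club in $\kappa$, and let
    $(b', u) \leq (b^*, \mathrm{rt}(t))$. The set of $\alpha \in A \cap C$ with
    $\dom(u) \subseteq \alpha$ is in $U$, so it contains some $\alpha$ with
    $b' \wedge q_\alpha > 0$. The condition
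    $(b' \wedge q_\alpha, ~ u \cup (t_\alpha \rest [\alpha, \kappa)))$ extends $(b', u)$
    and forces $\alpha \in \dot{X} \cap C$. As $\bb{M}$ is $\kappa$-cc, every club in
    the extension contains one from $V$. Hence $(b^*, \mathrm{rt}(t))$ forces
    $\dot{X}$ to be stationary.
  \end{proof}

  We may therefore fix a color $i \geq 1$ that $q$ does not omit. By the choice of
  $q$, no $q' \leq q$ omits $i$. From now on, write $E_u$ for $E^i_u$ and $\Gamma$ for
  $\Gamma^i_t$. The next claim lets us duplicate the least point of a tuple while
  keeping the color $i$ available between the two copies.

  \begin{claim} \label{duplication_claim}
    Suppose that $n < \omega$ and $d:[\kappa]^{n+1} \rightarrow \bb{B}$ satisfies
    $0 < d(\beta, \vec{\gamma}) \leq q_\beta$ a.e. Then
    \[
      \Gamma(\alpha, \beta) \wedge d(\alpha, \vec{\gamma}) \wedge
      d(\beta, \vec{\gamma}) > 0 \quad \text{a.e.}
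    \]
  \end{claim}

  \begin{proof}
    Let $q' \leq q$ be given by Lemma \ref{amalgamation_lemma}. Since $q'$ does not
    omit $i$, that lemma applies to
    $e(\alpha, \beta) = \Gamma(\alpha, \beta) \wedge q'_\alpha \wedge q'_\beta$.
  \end{proof}

  The following claim is the heart of the proof. It says that, if the color $i$ is
  available between $\alpha$ and each of several larger points, then one
  $\bb{R}$-family can secure it for all of them. Below, $\vec{\beta}$ always stands
  for $(\beta_0, \ldots, \beta_n)$.

  \begin{claim} \label{rounds_claim}
    Suppose that $s \leq t$ is an $\bb{R}$-family, $n < \omega$, and
    $h:[\kappa]^{n+2} \rightarrow \bb{B}$ satisfies
    \[
      0 < h(\alpha, \vec{\beta}) \leq \bigwedge_{j \leq n} \Gamma(\alpha, \beta_j)
      \quad \text{a.e.}
    \]
    Then, for almost all $\alpha$, there is an $\bb{R}$-family $s' \leq s$ such that
    $\mathrm{rt}(s') \leq s_\alpha$ and, for almost all $\vec{\beta}$,
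    \[
      h(\alpha, \vec{\beta}) \wedge
      \bigwedge_{j \leq n} E_{s'_{\beta_j}}(\alpha, \beta_j) > 0.
    \]
  \end{claim}

  \begin{proof}
    The reals $\dot{x}_{\beta_j}$ are forced to be distinct. By countable
    completeness, there are therefore fixed pairwise incomparable
    $\sigma_0, \ldots, \sigma_n \in {^{<\omega}}2$ such that
    \[
      h^0(\alpha, \vec{\beta}) := h(\alpha, \vec{\beta}) \wedge
      \bigwedge_{j \leq n} \val{\sigma_j \subseteq \dot{x}_{\beta_j}} > 0
      \quad \text{a.e.}
    \]
    Let $\ell^0 = s$. In $n+1$ rounds, we define $\bb{R}$-families
    $\ell^0 \geq \ell^1 \geq \cdots \geq \ell^{n+1}$, functions
    $u^j:[\kappa]^2 \rightarrow \bb{R}$, and functions
    $h^{j+1}:[\kappa]^{n+2} \rightarrow \bb{B}$ such that, for each $j \leq n$, the
    following hold a.e.:
    \begin{enumerate}
      \item[(a)] $u^j(\alpha, \beta) \leq \ell^j_\alpha$ and
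      $u^j(\alpha, \beta) \leq \ell^j_\beta$;
      \item[(b)] $u^j(\alpha, \beta) \rest \beta = \ell^{j+1}_\alpha$;
      \item[(c)] $h^{j+1}(\alpha, \vec{\beta}) = h^j(\alpha, \vec{\beta}) \wedge
      E_{u^j(\alpha, \beta_j)}(\alpha, \beta_j) > 0$.
    \end{enumerate}
    As in \cite{lambie_hanson}, the root extracted at the smaller point in (b) is
    imposed on the larger point in the next round.

    Suppose that $\ell^j$ and $h^j$ are given. Since $\ell^j \leq t$, Claim
    \ref{stable_claim} yields $\Gamma = \Gamma^i_{\ell^j}$ a.e. Since $\bb{B}$ is ccc,
    for almost all $(\alpha, \beta)$ we can choose common extensions
    $u_m(\alpha, \beta) \in \bb{R}$ of $\ell^j_\alpha$ and $\ell^j_\beta$, for
    $m < \omega$, such that
    \[
      \Gamma(\alpha, \beta) = \bigvee_{m < \omega} E_{u_m(\alpha, \beta)}(\alpha, \beta).
    \]
    For almost all $(\alpha, \vec{\beta})$, we have
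    $0 < h^j(\alpha, \vec{\beta}) \leq \Gamma(\alpha, \beta_j)$, so
    $h^j(\alpha, \vec{\beta})$ is compatible with
    $E_{u_m(\alpha, \beta_j)}(\alpha, \beta_j)$ for some $m$. A single $m$ works a.e.
    Let $u^j = u_m$ for this $m$, and define $h^{j+1}$ by (c). Lemma
    \ref{measure_lemma}(1) gives a family $\ell^{j+1}$ satisfying (b). Since
    $\dom(\ell^j_\alpha) \subseteq \beta$ a.e., (a) and (b) imply that
    $\ell^{j+1} \leq \ell^j$. This completes the round.

    Almost every $\alpha$ has the following properties: we have
    \[
      \ell^{n+1}_\alpha \leq \cdots \leq \ell^0_\alpha = s_\alpha \leq \mathrm{rt}(s),
    \]
    and (a)--(c) hold at $\alpha$ for all $j \leq n$ and almost all $\beta$ and
    $\vec{\beta}$. Fix such an $\alpha$. For almost all $\beta$, the condition
    \[
      r_\beta = \ell^{n+1}_\alpha \cup (s_\beta \rest [\beta, \kappa))
    \]
    extends $s_\beta$. Moreover, for each $j \leq n$, (b) gives
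    $r_\beta \rest \beta \leq u^j(\alpha, \beta) \rest \beta$, while (a) and
    $\ell^j \leq s$ give
    $u^j(\alpha, \beta) \rest [\beta, \kappa) \leq r_\beta \rest [\beta, \kappa)$.
    Lemma \ref{mixing_lemma} now provides $s'_\beta \leq r_\beta$ such that
    $s'_\beta \rest \beta = \ell^{n+1}_\alpha$ and
    \[
      \val{\sigma_j \subseteq \dot{x}_\beta} \leq \val{s'_\beta \leq u^j(\alpha, \beta)}
      \quad \text{for all } j \leq n.
    \]
    Then $s' \leq s$ and $\mathrm{rt}(s') = \ell^{n+1}_\alpha \leq s_\alpha$. By
    \eqref{local_eq}, for almost all $\vec{\beta}$ and all $j \leq n$,
    \[
      h^{n+1}(\alpha, \vec{\beta}) \leq \val{\sigma_j \subseteq \dot{x}_{\beta_j}}
      \wedge E_{u^j(\alpha, \beta_j)}(\alpha, \beta_j)
      \leq E_{s'_{\beta_j}}(\alpha, \beta_j).
    \]
    Since $0 < h^{n+1}(\alpha, \vec{\beta}) \leq h(\alpha, \vec{\beta})$, the claim
    follows.
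  \end{proof}

  Still working in $V$, we now construct by recursion on $\delta < \omega_1$ an
  $\bb{R}$-family $s^\delta \leq t$, a set $A_\delta \in U$, an ordinal
  $\alpha_\delta \in A_\delta$, and an ordinal $\rho(\delta) \leq \delta$. The families
  $s^\delta$ and the sets $A_\delta$ will decrease, and the ordinals $\alpha_\delta$
  will increase. Once $s^\delta$ and $\alpha_\delta$ have been chosen, we let
  \[
    F_\delta(\beta) = \Gamma(\alpha_\delta, \beta) \wedge
    E_{s^\delta_\beta}(\alpha_\delta, \beta)
  \]
  for $\beta > \alpha_\delta$, and $F_\delta(\beta) = 0$ for $\beta \leq \alpha_\delta$.

  Suppose that the construction has been carried out below $\delta$. For finite
  $a \subseteq \delta$, $n < \omega$, $\eta < \omega_1$, and
  $\vec{\beta} \in [\kappa]^{n+1}$, let
  \begin{align*}
    g_a(\beta) &= q_\beta \wedge \bigwedge_{\zeta \in a} F_\zeta(\beta), \\
    v_{a,n}(\vec{\beta}) &= g_a(\beta_0) \wedge
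      \bigwedge_{1 \leq j \leq n} \Gamma(\beta_0, \beta_j), \\
    w^\delta_{a,n,\eta}(\vec{\beta}) &= \bigvee \Big\{ g_a(\alpha_\xi) \wedge
      \bigwedge_{j \leq n} F_\xi(\beta_j) ~\Big|~
      a \subseteq \xi < \delta \text{ and } \rho(\xi) \geq \eta \Big\}.
  \end{align*}
  Informally, $w^\delta_{a,n,\eta}(\vec{\beta})$ says that some point of rank at least
  $\eta$ that has already been chosen can be inserted between $a$ and $\vec{\beta}$.
  For fixed $a$, $n$, and $\eta$, it is nondecreasing in $\delta$.

  Call $(a, n, \eta)$ \emph{complete at $\delta$} if
  $v_{a,n} \leq w^\delta_{a,n,\eta}$ a.e. Let $\rho(\delta)$ be the least $\eta$ such
  that some triple $(a, n, \eta)$ with $a \in [\delta]^{<\omega}$ is not complete at
  $\delta$. This exists and is at most $\delta$, because
  $w^\delta_{\emptyset, 0, \delta} = 0$ while $v_{\emptyset, 0}(\beta) = q_\beta > 0$.
  Fix $a_\delta$ and $n_\delta$ such that $(a_\delta, n_\delta, \rho(\delta))$ is not
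  complete at $\delta$.

  Let $s \leq t$ be a lower bound for $\langle s^\xi \mid \xi < \delta \rangle$. Choose
  $A_\delta \in U$ meeting the following countably many requirements:
  \begin{enumerate}
    \item[(i)] $A_\delta \subseteq A_\xi \setminus (\alpha_\xi + 1)$ for all
    $\xi < \delta$;
    \item[(ii)] $s_\beta \leq s^\xi_\beta$ for all $\xi < \delta$ and
    $\beta \in A_\delta$;
    \item[(iii)] $v_{a,n}(\vec{\beta}) \leq w^\delta_{a,n,\eta}(\vec{\beta})$ for all
    $a \in [\delta]^{<\omega}$, $n < \omega$, $\eta < \rho(\delta)$, and
    $\vec{\beta} \in [A_\delta]^{n+1}$.
  \end{enumerate}

  To finish stage $\delta$, write $(a, n, \eta)$ for
  $(a_\delta, n_\delta, \rho(\delta))$, and let $d = v_{a,n} - w^\delta_{a,n,\eta}$.
  Then $0 < d(\vec{\beta}) \leq q_{\beta_0}$ a.e. By Claim \ref{duplication_claim},
  \[
    h(\alpha, \vec{\beta}) := \Gamma(\alpha, \beta_0) \wedge
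    d(\alpha, \beta_1, \ldots, \beta_n) \wedge d(\beta_0, \beta_1, \ldots, \beta_n) > 0
    \quad \text{a.e.}
  \]
  By the definition of $v_{a,n}$, we also have
  \[
    h(\alpha, \vec{\beta}) \leq d(\vec{\beta}) \wedge g_a(\alpha) \wedge
    \bigwedge_{j \leq n} \Gamma(\alpha, \beta_j).
  \]
  Apply Claim \ref{rounds_claim} to $s$ and $h$. We obtain
  $\alpha_\delta \in A_\delta$ and $s^\delta \leq s$ such that
  $\mathrm{rt}(s^\delta) \leq s_{\alpha_\delta}$ and
  \[
    d(\vec{\beta}) \wedge g_a(\alpha_\delta) \wedge
    \bigwedge_{j \leq n} F_\delta(\beta_j) > 0 \quad \text{a.e.}
  \]
  This completes the construction.

  In the last display, $d(\vec{\beta})$ is disjoint from
  $w^\delta_{a,n,\eta}(\vec{\beta})$. The remaining factors form the term of
  $w^{\delta+1}_{a,n,\eta}(\vec{\beta})$ indexed by $\xi = \delta$, which is present
  because $a \subseteq \delta$ and $\rho(\delta) = \eta$. Therefore,
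  \begin{equation} \label{progress_eq}
    w^\delta_{a_\delta, n_\delta, \rho(\delta)} <
    w^{\delta+1}_{a_\delta, n_\delta, \rho(\delta)} \quad \text{a.e.}
  \end{equation}
  In addition, (ii) and the choice of $s^\delta$ give
  \begin{equation} \label{root_eq}
    \mathrm{rt}(s^\delta) \leq s^\xi_{\alpha_\delta}
    \quad \text{for all } \xi < \delta < \omega_1.
  \end{equation}

  \begin{claim}
    There is $\delta < \omega_1$ such that $\rho(\delta) \geq \theta$.
  \end{claim}

  \begin{proof}
    Suppose that $\rho(\delta) < \theta$ for all $\delta$. Since $a_\delta$ is a finite
    subset of $\delta$, Fodor's lemma gives a stationary $S \subseteq \omega_1$ on which
    $(a_\delta, n_\delta, \rho(\delta))$ takes a constant value $(a, n, \eta)$. By
    \eqref{progress_eq}, $\langle w^\delta_{a,n,\eta} \mid \delta \in S \rangle$ is
    strictly increasing a.e. This contradicts Lemma \ref{measure_lemma}(2).
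  \end{proof}

  Fix such a $\delta$, and let $r^* = \mathrm{rt}(s^\delta)$. Then
  $(q_{\alpha_\delta}, r^*) \leq (b, r)$. Let $H$ be an $\bb{M}$-generic filter
  containing $(q_{\alpha_\delta}, r^*)$, let $G$ be the induced $\bb{B}$-generic filter,
  and let $c$ be the realization of $\dot{c}$. In $V[G]$, define a graph on
  \[
    Y = \{\xi \leq \delta \mid q_{\alpha_\xi} \in G\}
  \]
  by joining $\xi < \varepsilon$ if and only if $F_\xi(\alpha_\varepsilon) \in G$. Note
  that $\delta \in Y$.

  If $\xi < \varepsilon \leq \delta$, then
  $r^* \leq \mathrm{rt}(s^\varepsilon) \leq s^\xi_{\alpha_\varepsilon}$ by
  \eqref{root_eq}, and so
  $F_\xi(\alpha_\varepsilon) \leq E_{r^*}(\alpha_\xi, \alpha_\varepsilon)$ by
  \eqref{local_eq}. Hence $c(\alpha_\xi, \alpha_\varepsilon) = i$ whenever $\xi$ and
  $\varepsilon$ are joined. The increasing map $\xi \mapsto \alpha_\xi$ thus takes
  cliques to $i$-homogeneous sets.

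  It remains to verify $(*)$ of Lemma \ref{clique_lemma}. Let $z \subseteq Y$ be a
  finite clique, $\varepsilon \in z$, and $\eta < \rho(\varepsilon)$. Let
  $a = z \cap \varepsilon$, list $z \setminus a$ as
  $\varepsilon = \varepsilon_0 < \cdots < \varepsilon_n$, and let
  $\beta_j = \alpha_{\varepsilon_j}$. By (i), $\vec{\beta} \in [A_\varepsilon]^{n+1}$.
  Since $z$ is a clique in $Y$, we have $g_a(\beta_0) \in G$. For $1 \leq j \leq n$, we
  also have $F_\varepsilon(\beta_j) \in G$, and hence $\Gamma(\beta_0, \beta_j) \in G$.
  Thus $v_{a,n}(\vec{\beta}) \in G$, and (iii) at stage $\varepsilon$ gives
  $w^\varepsilon_{a,n,\eta}(\vec{\beta}) \in G$. By genericity, there is $\xi$ such that
  $a \subseteq \xi < \varepsilon$, $\rho(\xi) \geq \eta$, and
  \[
    g_a(\alpha_\xi) \wedge \bigwedge_{j \leq n} F_\xi(\alpha_{\varepsilon_j}) \in G.
  \]
  This says exactly that $\xi \in Y$ and that $\xi$ is joined to every element of $z$.

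  Lemma \ref{clique_lemma} now gives a clique of order type $\theta + 1$, so in $V[H]$
  there is an $i$-homogeneous set of order type $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_thm}]
  Let each $\dot{\bb{Q}}_\alpha$ name amoeba forcing for measure. This forcing is
  $\sigma$-linked, has size continuum, adds a new real, and adds a Borel null set
  containing every Borel null set coded in the ground model (see
  \cite[Chapter 3]{bartoszynski_judah}). The iteration therefore satisfies the
  requirements of Section \ref{amalgamation_sec}. The assertions about cardinals and
  the partition relation follow from Lemma \ref{mitchell_lemma} and Theorem
  \ref{forcing_thm}. For (2), take $\chi$ sufficiently large.

  For (1), take $\chi = 0$. The reals of $V^{\bb{M}}$ are those of $V^{\bb{P}_\kappa}$,
  so $2^{\aleph_0} = \kappa$ and every real lies in $V^{\bb{P}_\alpha}$ for some
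  $\alpha < \kappa$. Since $\kappa$ remains regular, any fewer than $\kappa$ Borel null
  sets in $V^{\bb{M}}$ have codes in a single $V^{\bb{P}_\alpha}$. They are all
  contained in the null set added by $\dot{\bb{Q}}_\alpha$, as inclusion between coded
  Borel sets is absolute. Hence
  $\kappa \leq \mathrm{add}(\mathcal{N}) \leq \mathfrak{b} \leq 2^{\aleph_0} = \kappa$.
\end{proof}

\begin{remark}
  Neither of the bounds $\theta < \omega_1$ and $k < \omega$ in Theorem \ref{main_thm}
  can be relaxed, since $\mathrm{ZFC}$ proves
  \[
    2^{\aleph_0} \not\rightarrow (\omega_1)^2_2 \quad \text{and} \quad
    2^{\aleph_0} \not\rightarrow (3)^2_{\aleph_0}
  \]
  (see \cite[\S 7]{kanamori}). By Theorem \ref{negative_thm}(2), when
  $\lambda = \omega_1$ the equality $\mathrm{add}(\mathcal{N}) = 2^{\aleph_0}$ in
  clause (1) cannot be strengthened to Martin's Axiom.
\end{remark}

\begin{remark}
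  It is essential that the collapse can consult the new reals. After the L\'{e}vy
  collapse $\mathrm{Coll}(\omega_1, {<}\kappa)$, there is an $\aleph_2$-Suslin tree,
  and it survives the addition of Cohen reals because Cohen forcing is
  $\aleph_2$-Knaster. By Theorem \ref{negative_thm}(3), the product
  $\mathrm{Coll}(\omega_1, {<}\kappa) \times \mathrm{Fn}(\kappa, 2)$ therefore forces
  $\omega_2 \not\rightarrow (\omega_2, \omega + 2)^2$.
\end{remark}

\section{Questions} \label{questions_sec}

A weakly compact cardinal suffices for the Cohen models of \cite{reals} and
\cite{lambie_hanson}. Our argument extracts roots transfinitely many times and uses
the measure to keep these choices coherent. We do not know whether this can be
avoided.

\begin{question}
  What is the consistency strength of the conjunction of $2^{\aleph_0} = \aleph_2$ and
  $\omega_2 \rightarrow (\omega_2, \omega+2)^2$? Does a weakly compact cardinal
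  suffice?
\end{question}

The regularity of $\lambda$ is built into the definition of $\bb{M}$, so our method
says nothing about successors of singular cardinals.

\begin{question}
  Is $\aleph_{\omega+1} \rightarrow (\aleph_{\omega+1}, \omega+2)^2$ consistent?
\end{question}

By \cite{raghavan_todorcevic}, a model for this relation can have no
$\aleph_{\omega+1}$-Suslin tree.

\end{document}
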